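\documentclass[a4paper,12pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.5cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=black}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\RP}{R\!P}
\newcommand{\Rall}{\mathcal{R}}
\newcommand{\Rlast}{\underline{\mathcal{R}}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\cl}{cl}

\title[Random Priority and the usual equal treatment axiom]{Characterizing the Random Priority Rule with the Usual Equal Treatment Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Indivisible objects are to be assigned by lottery, one to each agent. Basteck (2025) characterizes the Random Priority rule by ex post efficiency, probabilistic monotonicity and a strong version of equal-treatment-of-equals that constrains the entire lottery over assignments. We show that the usual version, which only gives agents with identical preferences the same chance at each object, suffices in every house allocation problem, with or without outside options. For objects with copies, we determine exactly the markets in which it suffices. The restriction to these markets cannot be removed by identifying welfare-equivalent rules: with eight agents and three objects, there is a rule that satisfies all three axioms and gives agents other chances than Random Priority does.
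\end{abstract}

\maketitle

\section{Introduction}

Dormitory rooms, school seats and subsidized apartments are routinely allocated without prices. As they cannot be divided, applicants with the same wishes can be treated alike only by means of a lottery. The best known procedure is the Random Priority rule ($\RP$, or random serial dictatorship), under which a queue is drawn uniformly at random and each agent in turn takes their favorite among the objects left.

\cite{basteck2025} gives an axiomatic foundation for this rule. His central axiom, probabilistic monotonicity, asks that an assignment not become less likely when it rises in everybody's ranking. Together with ex post efficiency and an equal treatment axiom, it singles out $\RP$. The equal treatment axiom, however, is stronger than the one commonly used since \cite{bogomolnaia2001}. The usual axiom asks that two agents with the same preferences have the same chance at each object. Basteck's asks that the probability of every complete assignment be unchanged when the two exchange their objects. It thus restricts correlations to which agents, who care only about their own object, are indifferent. Following \cite{miyashita2026}, we speak of \emph{marginal} and of \emph{lottery} equal-treatment-of-equals.

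This paper asks whether the usual axiom is enough. Our main result, Theorem~\ref{th.ax}, gives the answer for every number of agents and every vector of capacities. In house allocation problems it is always enough: marginal equal-treatment-of-equals, ex post efficiency and probabilistic monotonicity determine the complete $\RP$ lottery, correlations included. When objects have copies there is a sharp threshold. On the unrestricted domain, the three axioms characterize $\RP$ if and only if at most one object has several copies or
\[
n\le u+q_*+1,
\]
where $n$ is the number of agents, $u$ is the number of objects with a single copy, and $q_*$ is the smallest capacity among the other objects. The same holds for the two other characterizations in Basteck's theorem and, apart from one boundary case that we identify, when all agents rank a null object last.

One might expect that beyond the threshold the axioms still determine each agent's chances, leaving only correlations open. Theorem~\ref{th.welfare} refutes this. It exhibits a rule that satisfies all three axioms and that, compared with $\RP$, makes every agent strictly better off at some profiles and every agent strictly worse off at others.

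Interest in such characterizations goes back to \cite{bogomolnaia2001}, who showed that with three agents and three objects the individual assignment probabilities of $\RP$ are determined by strategy-proofness, ex post efficiency and marginal equal-treatment-of-equals. This fails in larger markets, with outside options \citep{erdil2014} and without \citep{basteckehlers2025}; \cite{benzaquen2026} determine the market sizes for which it holds. The subsequent characterizations for markets of arbitrary size strengthen both the incentive axiom and the fairness axiom. Besides \cite{basteck2025}, these include \cite{pycia2024}, who use obvious strategy-proofness and symmetry, and \cite{miyashita2026}, who weaken symmetry to lottery equal-treatment-of-equals. \cite{demeulemeester2026} weaken the efficiency axiom in Basteck's theorem and keep its fairness axiom. Our result shows that in house allocation only the incentive axiom of Bogomolnaia and Moulin needs strengthening. This distinguishes probabilistic monotonicity from obvious strategy-proofness: with four agents and four objects, an obviously strategy-proof and ex post efficient rule can satisfy marginal equal-treatment-of-equals and differ from $\RP$ \citep[Example~1, following a construction of Pycia and Troyan]{miyashita2026}.

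Our proofs build on Basteck's idea of rearranging preferences until the difference between a rule and $\RP$ is confined to a group of identical agents; Lemma~\ref{lem.local} is a version of his argument. The main new step is to recover the joint distribution of these agents' objects from individual assignment probabilities at other profiles. Alternating sums over adjacent swaps and small signed perturbations of $\RP$, both of which we use, also appear in \cite{miyashita2026}.

Section~\ref{sec.model} sets out the model, Section~\ref{sec.results} states and discusses the results, and Section~\ref{sec.conclusion} concludes. The main proofs are in the appendix.

\section{Model}\label{sec.model}

\subsection{Agents, objects, preferences}

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents and a finite set $O$ of objects. Object $x$ has $q_x\geq 1$ copies. We write $q(X)=\sum_{x\in X}q_x$ and assume $q(O)\ge n$. An object is a \emph{unit object} if $q_x=1$ and a \emph{multi-copy object} otherwise. Outside options are modelled by a null object $\emptyset\in O$ with $q_\emptyset=n$, which counts as a multi-copy object. All other objects are \emph{proper}, and there is at least one. Let $u$ be the number of unit objects and let $q_*$ be the smallest capacity of a multi-copy object, if there is any.

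The preference $R_i$ of agent $i$ is a linear order on $O$, with strict part $P_i$ and strict upper contour sets $U(x,R_i)=\{y\in O\mid yP_ix\}$. As in \cite{basteck2025}, we consider the domain $\Rall$ of all preference profiles and, if there is a null object, the domain $\Rlast$ of profiles at which everybody ranks it last. A \emph{market} consists of the agents, the objects, their capacities and one of these domains. All profiles are taken from the market's domain.

\subsection{Random assignments}

An \emph{assignment} $\mu$ gives each agent $i$ an object $\mu_i$ and gives each object $x$ to at most $q_x$ agents. It is \emph{efficient} at $R$ if no other assignment makes every agent weakly better off. A \emph{rule} $f$ selects a lottery over assignments at each profile. We write $f_\mu(R)$ for the probability of $\mu$, and $f^{ix}(R)=\sum_{\mu:\mu_i=x}f_\mu(R)$ for the probability that $i$ receives $x$. Two rules are \emph{welfare-equivalent} if these individual assignment probabilities agree at all profiles. A rule is \emph{ex post efficient} if $f_\mu(R)>0$ only when $\mu$ is efficient at $R$.

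A rule satisfies \emph{marginal equal-treatment-of-equals} (marginal ETE) if
\[
R_i=R_j\implies f^{ix}(R)=f^{jx}(R)\quad\text{for all }x\in O.
\]
It satisfies \emph{lottery ETE} if $R_i=R_j$ implies $f_\mu(R)=f_{\mu'}(R)$ whenever $\mu'$ is obtained from $\mu$ by exchanging the objects of $i$ and $j$.

The inter-profile axioms are those of \cite{basteck2025}; the last is adapted from \cite{gibbard1977}. A \emph{swap} exchanges two adjacent objects in one agent's ranking. A rule $f$ is
\begin{itemize}
\item \emph{probabilistically monotonic} if $f_\mu(R')\ge f_\mu(R)$ whenever $U(\mu_i,R'_i)\subseteq U(\mu_i,R_i)$ for all $i$;
\item \emph{strategy-proof} if $\sum_{y\in U(x,R_i)}f^{iy}(R)\ge\sum_{y\in U(x,R_i)}f^{iy}(R'_i,R_{-i})$ for all $R$, $i$, $R_i'$ and $x$;
\item \emph{weakly object-wise non-bossy} if a swap by agent $i$ that leaves $f^{iz}$ unchanged leaves $f_\mu$ unchanged for every $\mu$ with $\mu_i=z$;
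\item \emph{pairwise responsive} if a swap of $x$ and $y$ by agent $i$ leaves $f_\mu$ unchanged for every $\mu$ with $\mu_i\notin\{x,y\}$.
\end{itemize}

A \emph{priority order} is an ordering of $N$. Its outcome at $R$ is the assignment that results when agents, in this order, take a copy of their best object still available. The \emph{Random Priority rule} sets $\RP_\mu(R)$ equal to the fraction of the $n!$ priority orders whose outcome at $R$ is $\mu$. It is ex post efficient and satisfies lottery ETE, hence marginal ETE.

\section{Results}\label{sec.results}

\subsection{Axiomatisation}

Call a market \emph{irregular} if
\begin{itemize}
\item[(a)] it has at least two multi-copy objects and $n\ge u+q_*+2$, or
\item[(b)] its domain is $\Rlast$, it has exactly one proper multi-copy object $a$, $u\ge1$, and $n=u+q_a+1$.
\end{itemize}
All other markets are \emph{regular}.

\begin{theorem}\label{th.ax}
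In a regular market, let $f$ be an ex post efficient rule satisfying marginal ETE. Then the following are equivalent:
\begin{enumerate}
\item $f$ is probabilistically monotonic.
\item $f$ is strategy-proof and weakly object-wise non-bossy.
\item $f$ is pairwise responsive.
\item $f=\RP$.
\end{enumerate}
In every irregular market, there is an ex post efficient rule other than $\RP$ that satisfies marginal ETE and \textup{(1)--(3)}.
\end{theorem}

Theorem~1 of \cite{basteck2025} is the equivalence of (1)--(4), in all markets, under lottery ETE. Since a market with at most one multi-copy object is regular, his theorem holds with the usual fairness axiom throughout the classical setting.

\begin{corollary}\label{cor.house}
Suppose every proper object has a single copy. For any numbers of agents and objects, with or without a null object, and on either domain, $\RP$ is the only rule that satisfies ex post efficiency, marginal ETE and probabilistic monotonicity.
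\end{corollary}

We outline the proof of $(3)\implies(4)$. If $f\ne\RP$, there is a profile at which the two lotteries differ only in how a group of identical agents share a fixed collection of objects. Lottery ETE would give a contradiction at once. Marginal ETE does not, since many lotteries over permutations have uniform marginals.

So let $i$ belong to the group, let $x$ be a unit object, and let another member $t$ move $x$ upwards past an object $y$. The assignments in which $i$ gets $x$ and $t$ gets $y$ become inefficient, as the two would now trade. By pairwise responsiveness, all other assignments in which $i$ gets $x$ keep their probability. The fall in $i$'s chance at $x$ therefore equals the joint probability that $i$ gets $x$ and $t$ gets $y$. Letting several agents move $x$ reveals joint probabilities of any order, and marginal ETE at the modified profiles forces them to be symmetric.

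This settles the matter whenever one of the two worst objects shared by the group is a unit object, and so proves Corollary~\ref{cor.house}. The rest of the proof shows that in a regular market we can either reach this situation or let another object play the part of $x$. In an irregular market, by contrast, all unit objects can be used up while several agents still compete for the last two copies of another object. Who wins these copies can then be correlated without changing anyone's chances.

\subsection{Welfare-equivalent rules}

The rules constructed for the second part of Theorem~\ref{th.ax} are welfare-equivalent to $\RP$. Moreover, any individual assignment probabilities that satisfy marginal ETE can be obtained from a lottery that satisfies lottery ETE \citep[Claim~1]{basteck2025}. This suggests that the three axioms might characterize $\RP$ up to welfare-equivalence in all markets. They do not.

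\begin{theorem}\label{th.welfare}
Let there be eight agents and three objects $a,b,c$ with capacities $2,3,3$, on the domain $\Rall$ or, after adding a null object, on $\Rlast$. There is an ex post efficient and probabilistically monotonic rule that satisfies marginal ETE and is not welfare-equivalent to $\RP$. At some profile it gives every agent a lottery that strictly stochastically dominates their lottery under $\RP$, and at another profile the reverse holds.
\end{theorem}

By Basteck's theorem, no rule that is welfare-equivalent to this one can be ex post efficient, probabilistically monotonic and satisfy lottery ETE. Thus, once objects have copies, the choice between the two equal treatment axioms matters for welfare.

An intermediate axiom does suffice in all markets. Say that $f$ satisfies \emph{group ETE} if, at every profile and for every set $A$ of agents with identical preferences, the joint distribution of $(\mu_i)_{i\in A}$ is invariant under permutations of $A$. Unlike lottery ETE, this places no restriction on how the objects of these agents are correlated with those of agents who have other preferences.

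\begin{proposition}\label{prop.group}
In every market, \textup{(1)--(4)} are equivalent for ex post efficient rules that satisfy group ETE.
\end{proposition}

\subsection{Extending previous equivalence results}

\cite{abdulkadiroglu1998} and \cite{knuth1996} showed that top trading cycles from uniformly random endowments yields $\RP$. \cite{bade2020} extended this to any efficient, strategy-proof and non-bossy deterministic rule in which agents' roles are assigned uniformly at random, and \cite{basteck2025} extended it to objects with copies. In regular markets we need not assume anything about how the randomization is carried out. Call a deterministic rule \emph{Maskin monotonic} if it is probabilistically monotonic when viewed as a degenerate random rule.

\begin{corollary}
In a regular market, every convex combination of efficient and Maskin monotonic deterministic rules that satisfies marginal ETE equals $\RP$.
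\end{corollary}

Indeed, convex combinations preserve ex post efficiency and probabilistic monotonicity.

The efficiency axiom can be weakened at the same time as the fairness axiom. An assignment is \emph{pairwise efficient} if no two agents prefer each other's objects, and \emph{non-wasteful} if no agent prefers an object with a spare copy to their own. \citet[Theorem~1]{demeulemeester2026} prove that a probabilistically monotonic rule on $\Rall$ is ex post efficient if it selects only assignments with both properties. Together with Theorem~\ref{th.ax} this gives:

\begin{corollary}
In a regular market with domain $\Rall$, $\RP$ is the only probabilistically monotonic rule that satisfies marginal ETE and selects only pairwise efficient and non-wasteful assignments.
\end{corollary}

\section{Concluding remarks}\label{sec.conclusion}

Theorem~\ref{th.ax} identifies all markets in which Basteck's characterization of the Random Priority lottery survives under the usual equal treatment axiom. They include all house allocation problems. Theorem~\ref{th.welfare} shows that some restriction on the market is needed even if only individual assignment probabilities are of interest.

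We have not determined which irregular markets admit a rule as in Theorem~\ref{th.welfare}. Nor do our arguments answer the question, raised by \cite{miyashita2026}, whether obvious strategy-proofness, ex post efficiency and marginal ETE determine the individual assignment probabilities in house allocation, since obviously strategy-proof rules need not be pairwise responsive.

\appendix
\section{}

\subsection{Preliminaries}

The \emph{configuration} of an assignment $\mu$ at a profile $R$ is the pair $(\mu,U)$, where $U_i=U(\mu_i,R_i)$. Agent $i$ \emph{holds} $\mu_i$ and \emph{envies} the objects in $U_i$. An object is \emph{exhausted} if all its copies are assigned. Write $x\to y$ if some holder of $x$ envies $y$. The \emph{closure} $\cl(Y)$ of $Y\subseteq O$ consists of $Y$ and all objects that can be reached from $Y$ along arrows. A linear order on $O$ is \emph{compatible} with $(\mu,U)$ if it ranks $y$ above $x$ whenever $x\to y$, and ranks exhausted objects above all others. The following facts are standard.

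\begin{lemma}\label{lem.basic}
\textup{(i)} An assignment is efficient if and only if every envied object is exhausted and $\to$ is acyclic. In that case it is the outcome of exactly those priority orders in which each agent comes after all holders of the objects they envy, and such orders exist.

\textup{(ii)} If $f$ is pairwise responsive, $f_\mu(R)$ depends only on the configuration of $\mu$ at $R$.
\end{lemma}

\begin{proof}
(i) An envied spare copy or a cycle allows a Pareto improvement. Suppose there is neither. Then a compatible order exists, and listing agents by the rank of their objects in it puts each agent after all holders of the objects they envy. In any priority order with this property, each agent $i$ in turn finds $U_i$ exhausted and takes $\mu_i$. So $\mu$ is the outcome, and is therefore efficient. Conversely, if $\mu$ is the outcome of a priority order, $U_i$ must be exhausted before $i$ chooses.

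(ii) Two preferences with the same upper contour set at $\mu_i$ are connected, within the domain, by swaps that do not involve $\mu_i$.
\end{proof}

In particular, we may speak of efficient configurations. The implications $(4)\implies(1)\implies(2)\implies(3)$ hold in every market and are due to \cite{basteck2025}. We recall why. By Lemma~\ref{lem.basic}, shrinking the sets $U_i$ can only enlarge the set of priority orders with outcome $\mu$, so (4) implies (1). Under (1), a swap by $i$ that raises $y$ above $x$ weakly increases $f_\mu$ if $\mu_i=y$, weakly decreases it if $\mu_i=x$, and leaves it unchanged otherwise. This gives weak object-wise non-bossiness. It also gives strategy-proofness, since any report can be turned into the true one by swaps that raise the better object. Finally, strategy-proofness implies that a swap of $x$ and $y$ by $i$ leaves $f^{iz}$ unchanged for $z\ne x,y$, so (2) implies (3).

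\subsection{Proof of Theorem~\ref{th.ax} for regular markets, and of Proposition~\ref{prop.group}}

Let $f$ be ex post efficient and pairwise responsive, let it satisfy marginal ETE, and put $d=f-\RP$. Then:
\begin{itemize}
\item[(D1)] $d_\mu(R)$ depends only on the configuration of $\mu$ at $R$, and is zero if that configuration is inefficient;
\item[(D2)] $\sum_\mu d_\mu(R)=0$ for all $R$;
\item[(D3)] $d^{ix}(R)=d^{jx}(R)$ for all $x$ whenever $R_i=R_j$.
\end{itemize}
Towards a contradiction, assume that the set $\K$ of configurations at which $d$ is non-zero is non-empty. The \emph{support} of $d(R)$ is the set of $\mu$ with $d_\mu(R)\ne0$.

The first lemma is purely combinatorial. We state it for the unrestricted domain and for any domain defined by requiring that everybody rank a given object $z$ last, since we will also apply it to a submarket.

\begin{lemma}\label{lem.local}
Let $\K'$ be a non-empty set of efficient configurations that all have the same set $E$ of exhausted objects. There are a profile $R$, a linear order $L$ and a set $A\subseteq N$, with $R_i=L$ for all $i\in A$, such that:
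\begin{itemize}
\item[(i)] $E$ is an initial segment of $L$, and every assignment that is efficient at $R$ exhausts all objects in $E$;
\item[(ii)] there are assignments whose configuration at $R$ lies in $\K'$, and they all agree outside $A$;
\item[(iii)] if the domain has a last object $z$, its holders under these assignments belong to $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider $(\mu,U)\in\K'$ together with a compatible order $L=(x_1,\dots,x_m)$, listed from best to worst. If the domain has a last object $z$, we require $x_m=z$. This is possible because nobody envies $z$, and if $z$ is exhausted then so is every object. Call agent $i$ \emph{conforming} if $U_i=U(\mu_i,L)$, and let $N_k$ be the number of non-conforming holders of $x_k$. Choose $(\mu,U)$ and $L$ to minimize $(N_m,N_{m-1},\dots,N_1)$ lexicographically.

Let $A$ be the set of conforming agents. It contains the holders of $z$. Let $R_i$ list $U_i$ in the order $L$, then $\mu_i$, then the remaining objects in the order $L$. Then $\mu$ has configuration $(\mu,U)$ at $R$, and $R_i=L$ for $i\in A$. Moreover:
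\begin{equation}\label{eq.tail}
\text{if $\mu_i=x_k$, then $R_i$ ends with $x_{k+1},\dots,x_m$, in this order.}
\end{equation}
In particular, the $q(E)$ agents who hold objects in $E$ under $\mu$ rank $E$ above all other objects. If an assignment left a copy in $E$ unassigned, one of them would envy it. This proves (i).

It remains to show that any $\nu$ whose configuration at $R$ lies in $\K'$ agrees with $\mu$ outside $A$. Suppose not, and let $k$ be the largest index such that some $i\notin A$ has $\mu_i=x_k\ne\nu_i$. Divide the agents into three groups. Group I consists of the agents outside $A$ who hold some $x_l$ with $l>k$ under $\mu$; they keep their objects under $\nu$. Group II consists of the agents outside $A$ who hold $x_k$ under $\mu$. Group III contains everybody else. By \eqref{eq.tail}, rankings in group II end with $x_{k+1},\dots,x_m$, and rankings in group III end with $x_k,\dots,x_m$.

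We claim that, under $\nu$, an object $x_l$ with $l\ge k$ is envied only by holders of objects below $x_l$ in $L$. The only possible exception is an agent $j$ of group II who envies $x_k$ and holds an object above $x_k$ in $L$. But then $x_k$ is exhausted under $\nu$, and since $j$ has left it, it has a new holder. That agent is in group III and so prefers $\nu_j$ to $x_k$. The two could trade, contradicting efficiency.

By the claim, and as only objects in $E$ are envied, we can reorder the first $\min\{k-1,|E|\}$ objects of $L$ to obtain an order compatible with the configuration of $\nu$. With respect to it, the non-conforming holders of each $x_l$ with $l>k$ are the same members of group I as before. The non-conforming holders of $x_k$ are members of group II, at least one of whom has left. This contradicts minimality.
\end{proof}

Say that $d$ is \emph{localized at $(R,A,L)$} if $R_i=L$ for all $i\in A$, and the support of $d(R)$ is non-empty and consists of assignments that agree outside $A$. By efficiency, each of these assignments gives $A$ the $|A|$ best copies, according to $L$, that the other agents leave. We call the assignments obtained by permuting these copies within $A$ \emph{arrangements}. They include the whole support.

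Let $E$ be maximal, with respect to inclusion, among the sets of exhausted objects of configurations in $\K$. Apply Lemma~\ref{lem.local} to the configurations in $\K$ that exhaust exactly $E$. By (i) and maximality, every assignment in the support of $d(R)$ exhausts exactly $E$. Hence:
\begin{itemize}
\item[$(*)$] For every maximal $E$, $d$ is localized at some $(R,A,L)$ such that $E$ is an initial segment of $L$ and the arrangements exhaust exactly $E$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop.group}]
In the situation of $(*)$, $d_\nu(R)$ equals, for each arrangement $\nu$, the difference between the probabilities under $f(R)$ and $\RP(R)$ that $A$ receives $(\nu_i)_{i\in A}$. By group ETE this is the same for all arrangements, and by (D2) it is zero. This contradiction proves $(3)\implies(4)$.
\end{proof}

We return to marginal ETE. Call an object $x$ \emph{revealing} for $L$ if $q_x=1$ or $q(U(x,L))=n-1$, provided that $x\ne\emptyset$ if the domain is $\Rlast$. If an agent with preference $L$ holds a revealing object in an efficient assignment, nobody else holds it.

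\begin{lemma}\label{lem.reveal}
Let $x$ be revealing for $L$. Let $i,j$ and all agents in $T\subseteq N\setminus\{i,j\}$ have preference $L$ at $R$, and let $o_t\in U(x,L)$ for $t\in T$. Then
\[
\sum_{\substack{\nu:\ \nu_i=x,\\ \nu_t=o_t\ \forall t\in T}}d_\nu(R)\;=\;\sum_{\substack{\nu:\ \nu_j=x,\\ \nu_t=o_t\ \forall t\in T}}d_\nu(R).
\]
\end{lemma}

\begin{proof}
Put $V=U(x,L)$. For each $t\in T$, choose an initial segment $Y_t\subseteq V$ of $L$, possibly empty, and let $t$ move $x$ up to the position directly below $Y_t$. Call the new profile $R'$.

Consider $\nu$ with $\nu_i=x$ that is efficient at $R$ or at $R'$. No agent in $T$ holds $x$. If $\nu_t\in V\setminus Y_t$ for some $t\in T$, then $i$ and $t$ would trade at $R'$, so $d_\nu(R')=0$. Otherwise $\nu$ has the same configuration at $R$ and at $R'$. Thus, by (D1),
\[
d^{ix}(R')=\sum_{\nu:\,\nu_i=x}d_\nu(R)\prod_{t\in T}\mathbf 1[\nu_t\notin V\setminus Y_t].
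\]
The same formula holds for $j$, and by (D3) the two right-hand sides are equal for all choices of the $Y_t$. Now, for one $t$ after another, subtract the identity with $Y_t=U(o_t,L)$ from the identity with $Y_t=U(o_t,L)\cup\{o_t\}$. This replaces the factor for $t$ by $\mathbf 1[\nu_t=o_t]$.
\end{proof}

\begin{lemma}\label{lem.two}
Let $d$ be localized at $(R,A,L)$, and let $y_1,\dots,y_r$ be the distinct objects that arrangements give to $A$, from best to worst according to $L$. Then $r\ge2$, and neither $y_{r-1}$ nor $y_r$ is revealing for $L$.
\end{lemma}

\begin{proof}
By (D2), $d(R)$ cannot take the same value at all arrangements. Hence $r\ge2$. Suppose $x\in\{y_{r-1},y_r\}$ is revealing, so that it has a single holder. The \emph{prefix} of an arrangement is its restriction to those agents in $A$ who hold objects above $x$. An arrangement is determined by its prefix and the holder of $x$. Applying Lemma~\ref{lem.reveal} with $T$ equal to the set of agents in a prefix $\pi$ shows that $d(R)$ takes the same value $W(\pi)$ at all arrangements with prefix $\pi$.

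Now remove one agent from a prefix, and let $T$ be the set of agents who remain in it. For $h\in A\setminus T$, let $\pi^h$ be the prefix in which $h$ fills the vacancy. For $i,j\in A\setminus T$, Lemma~\ref{lem.reveal} gives
\[
\sum_{h\in A\setminus(T\cup\{i\})}W(\pi^h)=\sum_{h\in A\setminus(T\cup\{j\})}W(\pi^h),
\]
so $W(\pi^i)=W(\pi^j)$. Thus $W$ is unchanged when a member of the prefix is replaced by an agent of $A$ outside it. There is always such an agent, so these replacements connect all prefixes. Hence $d(R)$ is constant on arrangements, a contradiction.
\end{proof}

By $(*)$ and Lemma~\ref{lem.two}, there are at least two multi-copy objects. \emph{This completes the proof for markets with at most one multi-copy object.} In the remaining regular markets we have $n\le u+q_*+1$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1: some configuration in $\K$ assigns all unit objects.}
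Apply $(*)$ to a maximal $E$ that contains all unit objects. By Lemma~\ref{lem.two}, $y_{r-1}$ and $y_r$ are multi-copy objects. As $y_{r-1}$ is envied, it is exhausted, so $n\ge u+q_{y_{r-1}}+1$. Equality must hold. Hence $y_r$ has one holder, $E$ consists of $y_{r-1}$ and the unit objects, and $q(E)=n-1$. Since $E$ is an initial segment of $L$ and all envied objects lie in $E$, we have $U(y_r,L)=E$.

So $y_r$ is revealing, contrary to Lemma~\ref{lem.two}, unless the domain is $\Rlast$ and $y_r=\emptyset$. In that event $y_{r-1}$ is the only proper multi-copy object, and regularity forces $u=0$. Then there is a single profile, and an efficient assignment is determined by the one agent who receives $\emptyset$. By (D3) and (D2), $d=0$, a contradiction.

\medskip
\noindent\textbf{Case 2: every configuration in $\K$ leaves a unit object unassigned.}
Let $\K^*$ consist of the configurations in $\K$ that assign the largest number of unit objects. Suppose for now that this number is positive. Define the \emph{depth} of an agent $s$ who holds a unit object as the number of unit objects in $\cl(U_s)$. Choose $(\mu,U)\in\K^*$ and such an agent $s$ so that the depth $h$ of $s$ is maximal and, subject to this, $\sum_i|U_i|$ is maximal.

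Put $z=\mu_s$ and $X=\cl(U_s)$. Let $C$ be the set of unit objects assigned by $\mu$, and let $c$ be an unassigned one. By acyclicity, $z\notin X$, and no holder of an object in $X$ envies $z$. By maximality of $h$, anyone who envies $z$ holds a multi-copy object. If the domain is $\Rlast$, nobody holds $\emptyset$, as they would envy $c$; so all preferences constructed below can be completed with $\emptyset$ last.

\smallskip
\emph{Step A: $U_s=X$.} Suppose $y\in X\setminus U_s$. Put $o_s=y$. For $i\ne s$, put $o_i=z$ if $z\notin U_i$, and $o_i=c$ otherwise. Let $R_i^0$ list $U_i$, then $\mu_i$, then $o_i$, then all other objects, and obtain $R_i^1$ by swapping $\mu_i$ and $o_i$. For $e\in\{0,1\}^N$ write $R^e=(R_i^{e_i})_{i\in N}$. By (D2),
\begin{equation}\label{eq.alt}
\sum_\nu\ \sum_{e\in\{0,1\}^N}(-1)^{e_1+\dots+e_n}\,d_\nu(R^e)=0.
\end{equation}
If $\nu_i\notin\{\mu_i,o_i\}$ for some $i$, then $d_\nu(R^e)$ does not depend on $e_i$, and the inner sum vanishes. So consider $\nu$ with $\nu_i\in\{\mu_i,o_i\}$ for all $i$. At each $R^e$, agent $i$ then still envies all of $U_i$.

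Suppose $\nu_s=y$. Since $\mu$ exhausts $y$, one of its holders must move, necessarily to $z$. As $z$ has one copy, all other holders of objects in $X$ stay. Under $\mu$ there is a path of distinct objects $x_1\to\dots\to x_p=y$ in $X$ with $x_1\in U_s$. Its arrows are still present under $\nu$, and $s$ adds the arrow $y\to x_1$. So $\nu$ is inefficient and $d_\nu(R^e)=0$.

Suppose $\nu_s=z$ and $\nu\ne\mu$. Then some agent moves from a multi-copy object to $c$, and nobody else moves. So $\nu$ assigns all of $C\cup\{c\}$, and $d_\nu(R^e)=0$.

Finally, if $\nu=\mu$ and $e\ne0$, the depth of $s$ is at least $h$ and the sum of the sizes of the upper contour sets has increased. So $d_\mu(R^e)=0$ by the choice of $(\mu,U)$. The only remaining term in \eqref{eq.alt} is $d_\mu(R^0)\ne0$, a contradiction.

\smallskip
\emph{Step B: localizing $d$.} Let $Z=X\cup\{z\}$, and let $H$ be the set of holders of objects in $Z$ under $\mu$, so that $|H|=q(Z)$. Consider the submarket with agents $H$ and objects $Z$, on the domain where $z$ is ranked last. Let $\K'$ be the set of its configurations that, together with $(\mu_i,U_i)_{i\notin H}$, form an element of $\K$. They are efficient and exhaust $Z$. By Step A, $\K'$ contains the restriction of $(\mu,U)$ to $H$. Lemma~\ref{lem.local} therefore provides rankings of $Z$ for the agents in $H$, and a set $A\subseteq H$. Extend these rankings to a profile $R$ as follows.
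\begin{itemize}
\item Each $i\in H$ lists $Z$ in the given order, then $C\setminus Z$, then $c$, then all other objects. The objects outside $Z$ are ranked in the same way by all agents in $H$.
\item Each $i\notin H$ lists $U_i$, then $\mu_i$, then the objects of $C\cap Z$ not yet listed, then those of $C\setminus Z$ not yet listed, then $c$, then all other objects.
\end{itemize}

We claim that every $\nu$ in the support of $d(R)$ agrees with $\mu$ outside $H$. If some agent received $c$ or a worse object, efficiency would force all of $C\cup\{c\}$ to be assigned, which is impossible. So each agent $i$ receives an object above $c$, and hence either $\mu_i$ or an object that $\mu$ exhausts. The holders of exhausted objects under $\mu$ thus fill these objects again, and the other agents keep theirs. It follows that each object has equally many holders under $\mu$ and $\nu$, and that the configuration of $\nu$ lies in $\K^*$.

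If the claim fails, some object outside $Z$ changes its set of holders. Let $x$ be the lowest such object in an order compatible with $(\mu,U)$, and let $t$ be a new holder of $x$. We cannot have both $t\notin H$ and $x\in U_t$, for then $\mu_t$ would be a lower such object. By the construction of $R_t$, it follows that $x\in C\setminus Z$ and that $t$ envies all $h+1$ objects in $C\cap Z$. This contradicts the maximality of $h$ and proves the claim.

The support of $d(R)$ thus corresponds exactly to the assignments of the submarket whose configuration lies in $\K'$. By Lemma~\ref{lem.local}(ii) and (iii), $d$ is localized at $(R,A,L)$, where $L$ is the common preference of $A$, and $y_r=z$. As $z$ is a unit object, this contradicts Lemma~\ref{lem.two}.

It remains to treat the case where no configuration in $\K$ assigns any unit object. Take $(\mu,U)\in\K$ and a unit object $c$, and let each $R_i$ begin with $U_i,\mu_i,c$. In any other efficient assignment some agent is worse off than under $\mu$, so $c$ is assigned. Thus the support of $d(R)$ is $\{\mu\}$, contradicting (D2). This proves $(3)\implies(4)$ in all regular markets.\qed

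\subsection{Proof of Theorem~\ref{th.ax} for irregular markets}

All our counterexamples rest on the following lemma.

\begin{lemma}\label{lem.perturb}
Let real numbers $d_\mu(R)$ satisfy \textup{(D2)} and vanish whenever $\mu$ is inefficient at $R$. Suppose that, for efficient $\mu$, $d_\mu(R)$ depends only on $\mu$ and the closures $(\cl(U_i))_{i\in N}$ in its configuration. Then, for small $\varepsilon>0$, $\RP+\varepsilon d$ is an ex post efficient and probabilistically monotonic rule.
\end{lemma}

\begin{proof}
Choose $\varepsilon$ with $\varepsilon|d_\mu(R)|\le 1/(2\,n!)$ for all $\mu$ and $R$. Since $\RP$ gives each efficient assignment probability at least $1/n!$, we obtain an ex post efficient rule.

Let $\mu$ have configurations $(\mu,U)$ at $R$ and $(\mu,U')$ at $R'$, with $U'_i\subseteq U_i$ for all $i$. We may assume that $\mu$ is efficient at $R$, and hence at $R'$. Write $\cl'$ for closures in $(\mu,U')$. If $\cl'(U_i')=\cl(U_i)$ for all $i$, then $d_\mu(R')=d_\mu(R)$, and monotonicity follows from that of $\RP$.

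Otherwise take $i$ and $y\in\cl(U_i)\setminus\cl'(U'_i)$. List first the holders of objects in $\cl'(U'_i)$, then $i$, then everybody else, arranging both groups along an order compatible with $(\mu,U')$. By Lemma~\ref{lem.basic}, this priority order has outcome $\mu$ at $R'$. It does not at $R$, where all holders of $y$ would have to precede $i$. Thus $\RP_\mu(R')\ge\RP_\mu(R)+1/n!$, which outweighs any change in $\varepsilon d_\mu$.
\end{proof}

For each irregular market we construct such a $d\ne0$ with $d^{ix}(R)=0$ for all $i,x,R$. Then $\RP+\varepsilon d$ is welfare-equivalent to $\RP$, so it satisfies marginal ETE. It also satisfies (1), and therefore (2) and (3). Values of $d$ that are not specified are zero.

\medskip
\noindent\textbf{Markets of type (a).}
Let $a$ be a multi-copy object with $q_a=q_*$. It is proper, since $q_*<n$. Let $B$ be the set of the other multi-copy objects, excluding $\emptyset$ if the domain is $\Rlast$. Put $\sigma=n-u-q_a-2\ge0$. Put $\sigma'=\min\{\sigma,q(B)-2\}$, or $\sigma'=0$ if $B$ is empty. On $\Rall$ we have $\sigma'=\sigma$, because $q(O)\ge n$.

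Divide the agents into $u+q_a-2+\sigma'$ \emph{leaders}, four \emph{players} and $\sigma-\sigma'$ \emph{trailers}. Reserve one copy for each leader: all unit objects, $q_a-2$ copies of $a$, and $\sigma'$ copies from $B$, using up one object of $B$ before starting on the next. If this leaves an object of $B$ with exactly one copy, then another object of $B$ is untouched and there are no trailers. In that event, release one of its reserved copies and make the leader concerned a fifth player.

Now two copies of $a$ are unreserved, and no object has exactly one unreserved copy. If there are trailers, the domain is $\Rlast$, and the only other unreserved proper copies, if any, are two copies of a single object. Let $F$ be the set of fully reserved objects, and number the players from $1$ upwards.

Call $R$ \emph{active} if each leader ranks their reserved object first and each player ranks $a$ first among $O\setminus F$. Let $b_i$ be player $i$'s second choice in $O\setminus F$. Define weights $w(S)$ on pairs $S$ of players. With four players, put
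\[
w(\{1,2\})=w(\{3,4\})=1,\qquad w(\{1,3\})=w(\{2,4\})=-1.
\]
With five players, fix an injection $\phi:O\to\mathbb R$ and put
\[
w(\{i,4\})=-w(\{i,5\})=\phi(b_{i+1})-\phi(b_{i+2})\qquad(i=1,2,3),
\]
with the subscripts read cyclically in $\{1,2,3\}$. All other pairs have weight zero. In both cases,
\begin{equation}\label{eq.w}
\sum_S w(S)=0,\qquad \sum_{S\ni i}w(S)=0\quad\text{for each player }i.
\end{equation}

At an active profile, and for $w(S)\ne0$, let $\mu^S$ give the leaders their reserved objects, give $a$ to the players in $S$, give $b_i$ to each other player $i$, and give $\emptyset$ to the trailers. Set $d_{\mu^S}(R)=w(S)$. When $w(S)\neq0$, at most two players outside $S$ have the same second choice. So $\mu^S$ is feasible. It is efficient, being the outcome when the leaders choose first, followed by $S$, the other players and the trailers.

By \eqref{eq.w}, $d$ satisfies (D2) and all $d^{ix}(R)$ vanish. Also $d\ne0$; with five players this uses that two objects of $B$ are available as second choices. Finally, the weight $w(S)$ can be read off from $\mu^S$. A given assignment of this form equals $\mu^S$ at an active profile if and only if the leaders envy nothing, $U_i\subseteq F$ for $i\in S$, and $a\in U_i\subseteq F\cup\{a\}$ for the other players. These conditions hold for the sets $U_i$ if and only if they hold for their closures. So Lemma~\ref{lem.perturb} applies.

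\medskip
\noindent\textbf{Markets of type (b).}
Fix a unit object $c$. Reserve the other $u-1$ unit objects and $q_a-2$ copies of $a$ for $n-4$ leaders, and call the remaining agents $1,2,3,4$. Call $R$ active if each leader ranks their reserved object first and agents $1$ and $2$ prefer $c$ to $a$. For $i\in\{1,2\}$ and $j\in\{3,4\}$, let $\mu^{ij}$ give the leaders their reserved objects, $c$ to $i$, $\emptyset$ to $j$, and $a$ to the other two agents. At active profiles, set $d_{\mu^{ij}}(R)=(-1)^{i+j}$.

At these profiles, $\mu^{ij}$ is the outcome of the priority order that starts with the leaders, continues with $i$ and then the other member of $\{1,2\}$, and ends with $j$. Each agent's object depends on at most one of $i$ and $j$, so (D2) holds and all $d^{kx}(R)$ vanish. In the configuration of $\mu^{ij}$, a profile is active if and only if the leaders envy nothing, $i$ does not envy $a$, and the other member of $\{1,2\}$ envies $c$. Again these conditions hold for the sets $U_k$ if and only if they hold for their closures, and Lemma~\ref{lem.perturb} applies.\qed

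\subsection{Proof of Theorem~\ref{th.welfare}}

Group the agents into four \emph{couples} $\{1,2\},\{3,4\},\{5,6\},\{7,8\}$. Put $v_i=1$ if $i$ prefers $b$ to $c$, and $v_i=0$ otherwise. Let
\[
g(R)=(v_1-v_2)(v_3-v_4)(v_5-v_6)(v_7-v_8).
\]
For each ordered pair $(i,j)$ of distinct agents, we define an array $\delta=\delta^{(i,j)}$ of weights. Fix two couples $Q,Q'$ that contain neither $i$ nor $j$. The other two couples consist of $i$, $j$ and two further agents $k,l$. Let $\gamma(R)$ be the product of the two factors of $g(R)$ that belong to these other couples.

Call $R$ \emph{active} if $v_i=1$, $v_j=0$, $\gamma(R)\ne0$, and all six agents other than $i,j$ rank $a$ first. At an active profile $v_k\ne v_l$. For $r\in Q$ and $r'\in Q'$, let $\mu^{rr'}$ be the outcome of the priority order in which the partners of $r$ and $r'$ come first, followed by $r,r',k,l,i,j$. The two partners take $a$. Agents $r,r',k,l$ take their second choices. Then $i$ and $j$ take the last two copies of $b$ and $c$. At active profiles, set
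\[
\delta_{\mu^{rr'}}(R)=(-1)^{r+r'}\gamma(R).
\]
All other values of $\delta$ are zero.

These weights sum to zero and vanish at inefficient assignments. An efficient assignment $\mu$ has non-zero weight at $R$ exactly if the following conditions hold:
\begin{itemize}
\item one member of each of $Q$ and $Q'$ holds $a$ and envies nothing;
\item their partners $r,r'$, as well as $k$ and $l$, envy exactly $\{a\}$;
\item $i$ holds $b$ and does not envy $c$, or holds $c$ and envies $b$, and likewise for $j$ with $b$ and $c$ exchanged;
\item $\gamma\ne0$, where $v_i=1$, $v_j=0$, and $v_k,v_l$ are read off from $\mu_k,\mu_l$.
\end{itemize}
The weight is then determined by $\mu$. Since the holders of $a$ envy nothing, these conditions hold for the upper contour sets if and only if they hold for their closures. So Lemma~\ref{lem.perturb} applies to $d=\sum_{i\ne j}\delta^{(i,j)}$. Let $f=\RP+\varepsilon d$.

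We compute the effect of $\delta^{(i,j)}$ on individual assignment probabilities at an active profile. The object of any agent other than $i,j$ depends on at most one of $r,r'$, so there is no effect on such an agent. Agent $i$ receives $c$ if both $r$ and $r'$ take $b$, and receives $b$ otherwise. The total weight on $i$ receiving $c$ is therefore
\[
\gamma(R)\sum_{r\in Q}\sum_{r'\in Q'}(-1)^{r+r'}v_rv_{r'}=g(R).
\]
Likewise, $j$ receives $b$ if both $r$ and $r'$ take $c$, and receives $c$ otherwise. The total weight on $j$ receiving $b$ is
\[
\gamma(R)\sum_{r\in Q}\sum_{r'\in Q'}(-1)^{r+r'}(1-v_r)(1-v_{r'})=g(R).
\]

Now sum over all $(i,j)$, noting that $\gamma(R)=0$ implies $g(R)=0$. Let $m_i(R)$ be the number of agents $j$ with $v_j\ne v_i$ such that everybody outside $\{i,j\}$ ranks $a$ first. Relative to $\RP$, the rule $f$ shifts probability
\[
\varepsilon\,g(R)\,m_i(R)
\]
from the object that $i$ prefers among $b$ and $c$ to the other one, and leaves $i$'s chance at $a$ unchanged. If $R_i=R_{i'}$, then $m_i(R)=m_{i'}(R)$. Hence $f$ satisfies marginal ETE.

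Finally, let the odd-numbered agents have the ranking $a,b,c$ and the even-numbered agents the ranking $a,c,b$. Then $g(R)=1$ and $m_i(R)=4$ for all $i$, so every agent is strictly worse off than under $\RP$ in the sense of stochastic dominance. If agents $1$ and $2$ exchange their preferences, then $g(R)=-1$ and every agent is strictly better off.\qed

\end{document}
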